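\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\1{{\bf 1}}
\def\Oc{{\cal O}}
\def\Fc{{\cal F}}
\def\Gc{{\cal G}}
\def\Hc{{\cal H}}
\def\eps{\varepsilon}

\title{First time to exit of a hypoelliptic diffusion: sharp rates for discrete time approximations with Lipschitz and characteristic boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the discrete exit time of the Euler scheme of a diffusion with smooth coefficients converges in ${\bf L}_1$ with order $1/2$, and that the killed law converges in total variation with the same order. We only require H\"ormander's condition at the starting point and a uniform exterior cone condition. The boundary need not be smooth, and no non-degeneracy is imposed near it. For the kinetic Langevin dynamics, whose boundary is everywhere characteristic, we obtain order $1$. The order $1/2$ is optimal, and it fails for H\"older domains of any exponent less than one. The proofs rest on an anti-concentration inequality for the minimum of the signed distance to the boundary.
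\end{abstract}

\noindent{\bf Key words:} Exit time; Euler scheme; Lipschitz domain; Characteristic boundary; Malliavin calculus.

\medskip
\noindent{\bf AMS subject classifications:} 65C30; 60H07; 60H35.

\section{Introduction}

We study the error made when the first exit time $\theta$ of a diffusion $X$ from an open set $\Oc\subset\R^d$ is replaced by the first point $\bar\theta$ of a time grid $\pi$ at which its Euler scheme $\bar X$ lies outside $\Oc$. Three lines of earlier work are relevant.

\medskip
a. The weak error is of order $1/2$ in the mesh size $|\pi|$, see Gobet \cite{G} and Gobet and Menozzi \cite{GM04,GM07}. A first order expansion and a boundary correction are given in \cite{GM10}. The test functions in these papers are regular, or supported away from the boundary.

\smallskip
b. For the strong error, Bouchard and Menozzi \cite{BM} obtained every order below $1/2$. Bouchard, Geiss and Gobet \cite{BGG} reached the order $1/2$, and their paper is our starting point. Estimates of this kind underlie multilevel Monte Carlo methods for exit problems \cite{HMRSY,GB}. Hoel and Ragunathan \cite{HR} get higher orders by adaptive refinement, for elliptic diffusions in $C^4$ domains. Modali and Tanaka \cite{MT} transfer such rates to exit indicators, with a loss in the order, under an anti-concentration property that they assume.

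\smallskip
c. Corners have been treated in special situations: intersections of smooth domains \cite{BM}, \cite[Remark 2.6]{BGG}, and Brownian motion in cones \cite{Me}. Chen, Ren and Zhang \cite{CRZ} study the dependence of $\theta$ on the starting point under an exterior sphere condition, with non-degenerate noise in the normal direction.

\medskip
The general results in a.\ and b.\ share two hypotheses. The boundary is \emph{smooth}, and it is \emph{non-characteristic}, meaning that the normal component of the noise is bounded from below. These hypotheses ensure that the expected time to exit is at most a multiple of the distance to the boundary \cite[Theorems 2.3 and 2.4]{BGG}. Without them this bound is false. Near a re-entrant corner, the expected time for Brownian motion is a power of the distance with exponent less than one. A Langevin particle that is next to the wall and moves inwards needs a time of order one to exit. To our knowledge, the order of convergence has not been determined for general diffusions in Lipschitz domains, nor for characteristic boundaries.

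We show that both hypotheses can be removed at no cost in the order. Assume that the coefficients are smooth, that H\"ormander's condition holds at the starting point, and that $\Oc$ satisfies a uniform exterior cone condition. Theorem \ref{thm:euler} then gives, for $T\in\pi$,
\begin{gather*}
\E|\theta\wedge T-\bar\theta\wedge T|\le C|\pi|^{1/2},\\
\sup_{|f|\le 1}\big|\E[f(X_T)\1_{\{\theta>T\}}]-\E[f(\bar X_T)\1_{\{\bar\theta>T\}}]\big|\le C|\pi|^{1/2},
\end{gather*}
where $f$ is only measurable. The noise may be tangential to the boundary, or vanish near it. For Langevin dynamics with additive noise, $|\pi|^{1/2}$ improves to $|\pi|$. Theorem \ref{thm:infinite} treats unbounded horizons, and Proposition \ref{prop:sharp} shows that the order $1/2$ and the Lipschitz regularity are sharp. Our results do not contain those of \cite{BGG}, which allow Lipschitz coefficients and non-Markovian processes and do not need hypoellipticity.

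The proof does not follow the process after an exit. Fix the noise after some time $b>0$, and consider the set of positions at time $b$ from which the path will meet $\Oc^c$. This set is a union of preimages of cones under the stochastic flow. Hence the $\eps$-neighbourhood of its boundary has local volume $O(\eps)$, however degenerate the flow is. Since $X_b$ has a bounded density, the path comes within $\eps$ of changing its fate with probability $O(\eps)$. A weighted form of this statement absorbs the error of the scheme. A resampling argument then handles the excursions between grid points without a logarithmic loss.

Several ingredients have antecedents. Perimeter bounds derived from ball or cone properties are known for reachable sets and moving fronts \cite{CC,BCLM}. Bounded densities were used in \cite{Av,GHM} to estimate errors of indicator functions, with a small loss in the order. Smooth majorants of suprema appear in \cite{FN}, and resampling the noise on an interval is the theme of \cite{GY}. The interpolation and localization in our total variation estimate follow \cite{BT,BC}.

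\medskip
Section \ref{sec:anti} contains the assumptions and the two anti-concentration estimates. Section \ref{sec:error} derives the error bounds, first for an abstract approximation and then for the Euler scheme, and discusses optimality. Standard estimates in Sobolev norms are collected in the Appendix.

\medskip
We work on the Wiener space of an $m$-dimensional Brownian motion $W$ with augmented filtration $(\Fc_t)$, and $\E_\tau,\P_\tau$ denote conditioning on $\Fc_\tau$. For a given horizon $T$ we set $\Hc=L^2([0,T];\R^m)$. We write $D$ for the Malliavin derivative, $D^*$ for its adjoint, $\|\cdot\|_{k,p}$ for the norm of $\D^{k,p}$, and $\gamma_F$ for the Malliavin matrix of $F$, see \cite{N}. Derivatives in space are denoted by $\nabla$.

\section{Anti-concentration for continuous and discrete minima}\label{sec:anti}

\subsection{Assumptions}

Let $X$ solve
$$X_t=x_0+\int_0^t\mu(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s ,$$
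where $\mu$ and $\sigma$ are $C^\infty$ and all their derivatives of order at least one are bounded. The open set $\Oc$, with $\emptyset\ne\Oc\ne\R^d$, may be unbounded. The signed distance
$$\delta(y):={\rm dist}(y,\Oc^c)-{\rm dist}(y,\Oc)$$
is $1$-Lipschitz, is positive exactly on $\Oc$, and satisfies $|\delta|={\rm dist}(\cdot,\partial\Oc)$.

\begin{assumption}[{\bf C}: exterior cones]
There is $\kappa\in(0,1]$ such that for each $z\in\partial\Oc$ some unit vector $e$ satisfies $\delta(z+\lambda e)\le-\kappa\lambda$ for all $\lambda\in[0,\kappa]$.
\end{assumption}

This holds for bounded Lipschitz domains, for their products with a Euclidean space, and for convex sets.

Let $\sigma_1,\dots,\sigma_m$ be the columns of $\sigma$ and $\sigma_0:=\mu-\frac12\sum_j(\nabla\sigma_j)\sigma_j$. Let $\Sigma_n$ consist of the brackets $[\sigma_{i_1},[\dots,[\sigma_{i_k},\sigma_j]\dots]]$ with $0\le k\le n$, $j\ge1$ and $i_1,\dots,i_k\ge0$. Put
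$${\mathfrak h}_n(x):=\inf_{|v|=1}\sum_{V\in\Sigma_n}\langle V(x),v\rangle^2 .$$

\begin{assumption}[{\bf H}: brackets at the starting point]
One has ${\mathfrak h}_n(x_0)>0$ for some $n$.
\end{assumption}

For unbounded horizons we use the uniform version {\bf (UH)}: $\inf_x{\mathfrak h}_n(x)>0$ for some $n$. The next assumption is optional and only serves to improve the order.

\begin{assumption}[{\bf K}: kinetic structure]
The matrix $\sigma$ is constant and $\Oc+\sigma\R^m=\Oc$.
\end{assumption}

A grid $\pi$ is a sequence $0=t_0<t_1<\cdots$ tending to infinity, with mesh $h:=|\pi|\le1$. Let $\phi_t:=\max(\pi\cap[0,t])$ and $\phi^+_t:=\min(\pi\cap[t,\infty))$. We set
$$\eta_\pi:=h\ \mbox{ if {\bf (K)} holds},\qquad \eta_\pi:=h^{1/2}\ \mbox{ otherwise}.$$

We monitor the process on $[a,T]$, where $T>a$ is fixed. We always assume {\bf (C)}, and work in one of two settings.
\begin{enumerate}[(I)]
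\item $a=0$, the point $x_0\in\Oc$ is fixed, and {\bf (H)} holds.
\item $a=1\in\pi$, the point $x_0\in\R^d$ is arbitrary, and {\bf (UH)} holds. Here every constant may be of the form $C(1+|x_0|)^N$, with $C$ and $N$ independent of $x_0$.
\end{enumerate}
Setting (II) is needed only in Section \ref{sec:infinite}. Constants never depend on the grid.

A random variable, possibly Hilbert space valued and depending on parameters such as $\pi$, is called \emph{regular} if each of its norms $\|\cdot\|_{k,p}$ is bounded by a constant, uniformly in the parameters. A non-negative variable is \emph{tame} if it is dominated by a regular one. Both classes are stable under sums and products. The Appendix shows that the suprema we need are tame.

We use three classical facts.
\begin{enumerate}[(F1)]
\item The equation generates a continuous flow $(\varphi_{s,t})_{s\le t}$ of smooth diffeomorphisms of $\R^d$, and $\varphi_{s,t}$ depends only on the increments of $W$ on $[s,t]$. The suprema over $t\in[s,T]$ of $|\nabla^{j+1}\varphi_{s,t}(x)|$ and $|\nabla^{j}[(\nabla\varphi_{s,t})^{-1}](x)|$, $j\ge0$, have moments of all orders, bounded uniformly in $(s,x)$. See \cite[Chapter II]{Ku}.
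\item Under {\bf (H)}, for each $p$ there are $C,N$ with $\|(\det\gamma_{X_t})^{-1}\|_p\le Ct^{-N}$ for $t\in(0,T]$. Under {\bf (UH)} the bound is $C(1+|x_0|)^Nt^{-N}$. See \cite[Corollary 3.25]{KS} and also \cite{BT}.
\item For $p>1$, the operator $D^*$ is bounded from $\D^{k+1,p}(\Hc)$ to $\D^{k,p}$, see \cite[Section 1.5]{N}.
\end{enumerate}

\subsection{Control of the minimum near zero}

For a non-empty compact set $S\subset[0,T]$ let
$$M_S:=\min_{s\in S}\delta(X_s).$$
Thus $M_S>0$ if and only if $X_s\in\Oc$ for all $s\in S$. The two main results of this section hold in both settings.

\begin{theorem}\label{thm:anti}
For every tame $Z$ there is $C$ such that, for all non-empty compact $S\subset[a,T]$ and all $\eps>0$,
$$\E\big[Z\,\1_{\{|M_S|\le\eps Z\}}\big]\le C\eps .$$
\end{theorem}

\begin{theorem}\label{thm:monitor}
There is $C$ such that, for all $t\in\pi\cap[a,T]$,
$$\P\big[M_{[a,t]}\le0<M_{\pi\cap[a,t]}\big]\le C\eta_\pi .$$
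\end{theorem}

The weight $Z$ in Theorem \ref{thm:anti} may depend on the whole path. Separating it from $M_S$ by H\"older's inequality would only give the orders below $1/2$ in Section \ref{sec:error}.

\begin{remark}
In setting (I), the constant of Theorem \ref{thm:anti} depends on $\Oc$ only through $\kappa$ and a lower bound on $\delta(x_0)$. Taking half-spaces and $Z=1$, we see that under {\bf (H)} the law of $\max_{s\le T}X^1_s$ has a locally bounded density on $(x_0^1,\infty)$. A bound of this type is assumed in the analysis of barrier options in \cite{GHM}.
\end{remark}

\subsection{A deterministic volume estimate}

The geometry of $\Oc$ enters only through the following lemma. It is important that no quantitative regularity in $s$ is required.

\begin{lemma}\label{lem:volume}
Let $S$ be compact, $G\ge1$ and $z_0\in\R^d$. Let $\psi_s:\R^d\to\R^d$, $s\in S$, be $C^2$ diffeomorphisms, jointly continuous in $(s,x)$. Assume that the operator norms of $\nabla\psi_s$, $(\nabla\psi_s)^{-1}$ and $\nabla^2\psi_s$ are at most $G$ on $B(z_0,2)$. Then $g(x):=\min_{s\in S}\delta(\psi_s(x))$ satisfies
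$${\rm Leb}\{x\in B(z_0,1):|g(x)|\le\eps\}\le C(d,\kappa)\,G^{2d+3}\,\eps\qquad\mbox{for all }\eps>0 .$$
\end{lemma}

\begin{proof}
Call the set $E$. Let $\cal V$ be a $\kappa/(4G)$-net in the annulus $\{G^{-1}\le|v|\le G\}$ with at most $CG^{2d}$ points, and put $\lambda_0:=\kappa/(2G^3)$. For $v\in\cal V$ define the Borel set
$$E_v:=\{x\in E:\ g(x+\lambda v)\le\eps-\kappa\lambda/2\ \mbox{ for all }\lambda\in[0,\lambda_0]\}.$$

1. These sets cover $E$. Let $x\in E$ and let $s$ attain the minimum in $g(x)$. There is $z\in\partial\Oc$ with $|\psi_s(x)-z|\le\eps$. Take $e$ from {\bf (C)} at $z$, and choose $v\in\cal V$ within $\kappa/(4G)$ of $(\nabla\psi_s(x))^{-1}e$. Then $|\nabla\psi_s(x)v-e|\le\kappa/4$. For $\lambda\in[0,\lambda_0]$ we have $\lambda|v|\le1/2$, and Taylor's formula gives
$$|\psi_s(x+\lambda v)-(z+\lambda e)|\le\eps+\frac{\kappa\lambda}4+\frac{G^3\lambda^2}2\le\eps+\frac{\kappa\lambda}2 .$$
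Since $\delta(z+\lambda e)\le-\kappa\lambda$, we get $g(x+\lambda v)\le\eps-\kappa\lambda/2$. Hence $x\in E_v$.

2. If $x$ and $x+\lambda v$ both belong to $E_v$ and $0\le\lambda\le\lambda_0$, then $-\eps\le\eps-\kappa\lambda/2$, that is $\lambda\le4\eps/\kappa$. So $E_v$ meets each segment $y+[0,\lambda_0]v$ in a set of length at most $4\eps|v|/\kappa$. A chord of $B(z_0,1)$ parallel to $v$ is covered by at most $3/(\lambda_0|v|)$ such segments. By Fubini's theorem ${\rm Leb}(E_v)\le CG^3\eps$. It remains to sum over $\cal V$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:anti}}

1. We first find $k,p,N$ such that, for $0<b\le T$, compact $S\subset[b,T]$ and non-negative $Z\in\D^\infty$,
\begin{equation}\label{eq:window}
\E\big[Z\1_{\{|M_S|\le\eps\}}\big]\le Cb^{-N}\|Z\|_{k,p}\,\eps .
\end{equation}
Put $\Xi^i:=\sum_j(\gamma_{X_b}^{-1})_{ij}DX^j_b$, and define
$$H_0:=Z(1+|X_b|^2)^d,\qquad H_i:=D^*(H_{i-1}\Xi^i),\quad i=1,\dots,d .$$
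By (F2), (F3) and Cramer's rule, $\|H_d\|_2\le Cb^{-N}\|Z\|_{k,p}$ for suitable $k,p,N$.

Let $\Gc$ be generated by the increments of $W$ after $b$. Each $\Xi^i$ vanishes on $(b,T]$, so $\langle DV,\Xi^i\rangle_\Hc=0$ for every smooth $\Gc$-measurable $V$. Therefore $d$ integrations by parts give
$$\E\big[H_0V\,\partial_1\cdots\partial_d\Phi(X_b)\big]=\E\big[H_dV\Phi(X_b)\big],\qquad\Phi\in C_b^\infty(\R^d).$$
Take $V\ge0$, and let $\Phi$ be the distribution function of a non-negative $f\in C_c^\infty(\R^d)$. We obtain $\E[H_0Vf(X_b)]\le\E[|H_d|V]\int f$. This inequality between two measures on ${\cal B}(\R^d)\otimes\Gc$ extends by approximation to rectangles, and hence to all measurable sets. Thus
\begin{equation}\label{eq:cond}
\E[H_0\,f(X_b,\cdot)]\le\E\Big[|H_d|\int_{\R^d}f(x,\cdot)\,dx\Big]
\end{equation}
for all non-negative ${\cal B}(\R^d)\otimes\Gc$-measurable $f$.

The random function $g(x):=\min_{s\in S}\delta(\varphi_{b,s}(x))$ is $\Gc$-measurable, and $M_S=g(X_b)$. Cover $\R^d$ by the balls $B(z,1)$, $z\in d^{-1/2}\mathbb Z^d$, and let
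$$G_z:=1+\sup_{s\in[b,T]}\ \sup_{B(z,2)}\big(|\nabla\varphi_{b,s}|+|(\nabla\varphi_{b,s})^{-1}|+|\nabla^2\varphi_{b,s}|\big).$$
By (F1) and Sobolev's embedding, the moments of $G_z$ are bounded uniformly in $z$ and $b$. Apply \eqref{eq:cond} to $f(x)=(1+|x|^2)^{-d}\1_{\{|g(x)|\le\eps\}}$. Lemma \ref{lem:volume} yields
$$\E\big[Z\1_{\{|M_S|\le\eps\}}\big]\le C\eps\,\|H_d\|_2\sum_z(1+|z|^2)^{-d}\,\|G_z^{2d+3}\|_2 ,$$
which proves \eqref{eq:window}.

\smallskip
2. Next we show that, for regular $Z\ge0$ and compact $S\subset[a,T]$,
\begin{equation}\label{eq:linear}
\E\big[Z\1_{\{|M_S|\le\eps\}}\big]\le C\eps .
\end{equation}
In setting (II) this is \eqref{eq:window} with $b=1$. In setting (I) put $\delta_0:=\delta(x_0)>0$. The bound is trivial if $\eps>\delta_0/2$, so let $\eps\le\delta_0/2$.

Set $b_j:=2^{-j}T$ and $S_j:=S\cap[b_{j+1},b_j]$ for $j\ge0$. By Lemmas \ref{lem:major} and \ref{lem:fields} there are variables $Y_j$, regular uniformly in $j$, with $\sup_{s\le b_j}|X_s-x_0|\le b_j^{1/2}Y_j$. If $|M_S|\le\eps$, the minimum is attained at a time $s>0$, which lies in some $S_j$. Then $M_{S_j}=M_S$ and $|X_s-x_0|\ge\delta_0/2$. Hence, for an integer $\ell>N$,
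$$\1_{\{|M_S|\le\eps\}}\le\sum_{j:\,S_j\ne\emptyset}\big(4b_jY_j^2/\delta_0^2\big)^{\ell}\,\1_{\{|M_{S_j}|\le\eps\}} .$$
We apply \eqref{eq:window} to $S_j$ with the weight $ZY_j^{2\ell}$. This bounds the left side of \eqref{eq:linear} by $C\eps\sum_jb_j^{\ell-N}\le C\eps$.

\smallskip
3. Finally let $Z$ be tame. By enlarging it we may assume that it is regular and at least $1$. Splitting according to $2^j\le Z<2^{j+1}$ gives
$$Z\1_{\{|M_S|\le\eps Z\}}\le\sum_{j\ge0}4^{-j}Z^3\,\1_{\{|M_S|\le2^{j+1}\eps\}} .$$
We conclude by \eqref{eq:linear}, applied to $Z^3$.\qed

\subsection{Proof of Theorem \ref{thm:monitor}}

Write $M:=M_{[a,t]}$ and $M^\pi:=M_{\pi\cap[a,t]}$. By Lemmas \ref{lem:major} and \ref{lem:fields}, the variable
$$G:=1+\sup_{s\le T}\ \sup_{\bar B(x_0,1)}\big(|\varphi_{0,s}|+|\nabla\varphi_{0,s}|+|(\nabla\varphi_{0,s})^{-1}|\big)$$
is tame. Under {\bf (K)}, $\delta$ is invariant under translations by $\sigma\R^m$, so that $|\delta(X_s)-\delta(X_{\phi_s})|\le CGh$. Then $M\le0<M^\pi$ implies $|M|\le CGh$, and Theorem \ref{thm:anti} gives the result.

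In general, Theorem \ref{thm:anti} gives $\P[|M|\le\sqrt h]\le C\sqrt h$. It remains to consider the events
$$A_\lambda:=\{-2\lambda\sqrt h\le M<-\lambda\sqrt h,\ M^\pi>0\},\qquad\lambda\in\{1,2,4,\dots\}.$$
On $A_\lambda$ the path makes a large fluctuation within one time step. We shall replace this fluctuation by a typical one, which gains a small factor and keeps the minimum close to zero.

\smallskip
1. Fix $\lambda$ and define
\begin{gather*}
\tau:=\inf\{s\ge a:\delta(X_s)\le-\lambda\sqrt h\}\wedge t,\qquad\tau^+:=\phi^+_\tau\le t,\\
B:=\{\delta(X_\tau)=-\lambda\sqrt h\},\qquad\xi:=h^{-1/2}\sup_{s\in[\tau,\tau^+]}|X_s-X_\tau| .
\end{gather*}
For $\rho\in\{\lambda,2\lambda,4\lambda,\dots\}$, let $F_\rho$ be the event that some $y$ satisfies
\begin{equation}\label{eq:F}
|y-X_\tau|\le2\rho\sqrt h\qquad\mbox{and}\qquad\min_{s\in[\tau^+,t]}\delta(\varphi_{\tau^+,s}(y))\ge-2\rho\sqrt h .
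\end{equation}
On $A_\lambda$ the event $B$ occurs, and $\xi>\lambda$ because $\delta(X_{\tau^+})>0$. If $\rho$ is chosen with $\rho<\xi\le2\rho$, then $y=X_{\tau^+}$ satisfies \eqref{eq:F}. Consequently,
\begin{equation}\label{eq:union}
\P[A_\lambda]\le\sum_{\rho\ge\lambda}\P\big[B\cap F_\rho\cap\{\xi>\rho\}\big].
\end{equation}

2. The event $F_\rho$ is determined by the $\Fc_\tau$-measurable pair $(\tau^+,X_\tau)$ and by the increments of $W$ after $\tau^+$. Hence $\P_{\tau^+}[F_\rho]$ is $\Fc_\tau$-measurable. Since $\xi$ is $\Fc_{\tau^+}$-measurable, $\xi$ and $F_\rho$ are conditionally independent given $\Fc_\tau$.

With $\Lambda:=1+|X_\tau|\le G$, the linear growth of the coefficients gives $\E_\tau[\xi^3]\le c^3\Lambda^3$ for a constant $c$. So $\P_\tau[\xi>\rho]\le c^3\Lambda^3\rho^{-3}$ and $\P_\tau[\xi\le2c\Lambda]\ge1/2$. Using the conditional independence twice, we find
\begin{equation}\label{eq:swap}
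\P\big[B\cap F_\rho\cap\{\xi>\rho\}\big]\le2c^3\rho^{-3}\,\E\big[\Lambda^3\1_{B\cap F_\rho\cap\{\xi\le2c\Lambda\}}\big].
\end{equation}

3. We claim that
\begin{equation}\label{eq:shallow}
|M|\le CG^3\rho\sqrt h\qquad\mbox{on }B\cap F_\rho\cap\{\xi\le2c\Lambda\}.
\end{equation}
On $B$ we have $M<0$, so only a lower bound is needed. On $[a,\tau^+]$ one has $\delta(X_s)\ge-(\lambda+2c\Lambda)\sqrt h$. Now let $s\in[\tau^+,t]$ and take $y$ as in \eqref{eq:F}. Then
$$|y-X_{\tau^+}|\le r:=(2\rho+2c\Lambda)\sqrt h\le CG\rho\sqrt h .$$
If $Gr\ge1$, then $\delta(X_s)\ge\delta(X_\tau)-2G\ge-\rho\sqrt h-2G^2r$.

If $Gr<1$, map the segment from $X_{\tau^+}$ to $y$, parametrized by $[0,1]$, by $\varphi_{0,\tau^+}^{-1}$. The resulting curve starts at $x_0$ and has speed at most $Gr$ while it is in $B(x_0,1)$. It therefore stays in this ball, and ends at a point $x$ with $|x-x_0|\le Gr$. Thus
$$|\varphi_{\tau^+,s}(y)-X_s|=|\varphi_{0,s}(x)-\varphi_{0,s}(x_0)|\le G^2r ,$$
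and $\delta(X_s)\ge-2\rho\sqrt h-G^2r$. This proves \eqref{eq:shallow}.

\smallskip
4. By \eqref{eq:shallow} and Theorem \ref{thm:anti}, with $Z=CG^3$ and $\eps=\rho\sqrt h$, the right side of \eqref{eq:swap} is at most $C\rho^{-2}\sqrt h$. Then \eqref{eq:union} gives $\P[A_\lambda]\le C\lambda^{-2}\sqrt h$, which we sum over $\lambda$.\qed

\section{${\bf L}_1$ and total variation errors for exit time approximations}\label{sec:error}

\subsection{Upper bounds in an abstract setting}

Let $\bar X$ be any process defined at the grid points. For $t\in\pi\cap[a,T]$, the two survival events are
$$A_t:=\{X_s\in\Oc\ \ \forall s\in[a,t]\},\qquad\bar A_t:=\{\bar X_s\in\Oc\ \ \forall s\in\pi\cap[a,t]\}.$$

\begin{theorem}\label{thm:abstract}
In setting {\rm (I)} or {\rm (II)}, let $\eta\in[\eta_\pi,2]$, and assume that $\eta^{-1}\max_{s\in\pi\cap[a,T]}|\bar X_s-X_s|$ is tame.
\begin{enumerate}[{\rm (a)}]
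\item For $t\in\pi\cap[a,T]$ one has $\P[A_t\triangle\bar A_t]\le C\eta$.
\item Fix $\underline t>0$ and let $t\in\pi\cap[a+\underline t,T]$. If $U:=(\bar X_t-X_t)/\eta$ is regular, then
$$\big|\E\big[Y\big(f(X_t)\1_{A_t}-f(\bar X_t)\1_{\bar A_t}\big)\big]\big|\le C\eta$$
for all Borel functions $f$ and $\Fc_a$-measurable variables $Y$ bounded by $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $M^\pi:=M_{\pi\cap[a,t]}$. By Theorem \ref{thm:monitor}, $\P[A_t\triangle\{M^\pi>0\}]\le C\eta$. On $\bar A_t\triangle\{M^\pi>0\}$ we have $|M^\pi|\le\max_{s\in\pi\cap[a,T]}|\bar X_s-X_s|$. This event has probability at most $C\eta$ by Theorem \ref{thm:anti}.

\smallskip
(b) 1. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $V:=\chi(M^\pi/\eta)$. By the proof of (a) and Theorem \ref{thm:anti}, both indicators can be replaced by $V$ at a cost $C\eta$. Since $M^\pi$ is a minimum of finitely many $1$-Lipschitz functions of the variables $X_s$, we have $V\in\D^{1,2}$ and
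\begin{equation}\label{eq:DV}
|DV|\le C\eta^{-1}\1_{\{|M^\pi|\le\eta\}}\max_{s\in\pi\cap[a,t]}|DX_s| .
\end{equation}
The last maximum is tame by Lemmas \ref{lem:major} and \ref{lem:fields}.

2. Let $D':=\1_{[a,T]}D$ and $F_u:=X_t+u\eta U$ for $u\in[0,1]$. Let $\gamma_u$ be the matrix with entries $\langle D'F^i_u,D'F^j_u\rangle_\Hc$. Given $\Fc_a$, the matrix $\gamma_0$ is the Malliavin matrix at time $t-a\ge\underline t$ of the diffusion started from $X_a$. By (F2), $\gamma_0^{-1}$ is regular. Set
$$R:=\eta^2|DU|^2\,{\rm tr}\,\gamma_0^{-1}.$$
For $v\in\R^d$ one has $\eta|v\cdot D'U|\le\sqrt R\,|v\cdot D'X_t|$. Hence $\gamma_u\ge\gamma_0/4$ on $\{R\le1/4\}$.

Let $\Psi:=1-\chi(8R-1)$. Then $\P[\Psi\ne1]\le8\E R\le C\eta^2$. Moreover $\Psi$ and all its derivatives vanish outside $\{R\le1/4\}$. It follows, by approximating $\gamma_u^{-1}$ with $(\gamma_u+n^{-1}I)^{-1}$, that
$$\Xi_u:=\Psi\sum_{i,j}U^i(\gamma_u^{-1})_{ij}D'F^j_u$$
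is regular, uniformly in $u$. By (F3), so is $D^*\Xi_u$.

3. It remains to bound $\E[YV\Psi(f(\bar X_t)-f(X_t))]$. By approximation we may take $f\in C_c^\infty$ and $Y$ a smooth $\Fc_a$-measurable functional, both still bounded by $1$. We have
$$\langle D[f(F_u)],\Xi_u\rangle_\Hc=\Psi\,\nabla f(F_u)\cdot U\qquad\mbox{and}\qquad\langle DY,\Xi_u\rangle_\Hc=0 .$$
Integration by parts gives
\begin{align*}
\E\big[YV\Psi(f(\bar X_t)-f(X_t))\big]&=\eta\int_0^1\E\big[YV\Psi\,\nabla f(F_u)\cdot U\big]du\\
&=\eta\int_0^1\E\big[Yf(F_u)\big(VD^*\Xi_u-\langle DV,\Xi_u\rangle_\Hc\big)\big]du .
\end{align*}
By \eqref{eq:DV} there is a tame $Z\ge1$ with $|\langle DV,\Xi_u\rangle_\Hc|\le\eta^{-1}Z\1_{\{|M^\pi|\le\eta\}}$. Its expectation is bounded by Theorem \ref{thm:anti}, and the proof is complete.
\end{proof}

\subsection{Application to the Euler scheme}

From now on,
$$\bar X_t=x_0+\int_0^t\mu(\bar X_{\phi_s})\,ds+\int_0^t\sigma(\bar X_{\phi_s})\,dW_s ,$$
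and
$$\theta:=\inf\{t\ge0:X_t\notin\Oc\},\qquad\bar\theta:=\inf\{t\in\pi:\bar X_t\notin\Oc\}.$$
We write $\Delta_t:=\{\theta\le t\}\triangle\{\bar\theta\le t\}$ for the event that exactly one process has exited by time $t$. The total variation error is
$$d_t:=\sup_{|f|\le1}\big|\E[f(X_t)\1_{\{\theta>t\}}]-\E[f(\bar X_t)\1_{\{\bar\theta>t\}}]\big| ,$$
where $f$ ranges over Borel functions. The following is our main result. Recall that $\eta_\pi=|\pi|^{1/2}$ in general and $\eta_\pi=|\pi|$ under {\bf (K)}.

\begin{theorem}\label{thm:euler}
Assume {\bf (C)} and {\bf (H)}, and let $x_0\in\Oc$, $T>0$ and $p\ge1$. There is $C$ such that, for every grid with $|\pi|\le1$:
\begin{enumerate}[{\rm (a)}]
\item $\P[\Delta_t]\le C\eta_\pi$ for all $t\in\pi\cap[0,T]$;
\item $\E|\theta\wedge T-\bar\theta\wedge T|^p\le C\eta_\pi$;
\item $d_T\le C\eta_\pi$ if $T\in\pi$;
\item $\|X_{\theta\wedge T}-\bar X_{\bar\theta\wedge T}\|_2\le C\eta_\pi^{1/2}$ if $\mu$ and $\sigma$ are bounded.
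\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:local}
The two stopped processes only involve the coefficients on $\bar\Oc$. If $\Oc$ is bounded, it is therefore enough that $\mu$ and $\sigma$ be smooth near $\bar\Oc$, and (d) applies.

If moreover {\bf (H)} holds at every point of $\bar\Oc$, we may assume {\bf (UH)}. Indeed, take a smooth $\zeta$ that vanishes exactly on $\bar\Oc$ and equals $1$ outside a ball. Append the columns of $\zeta I_d$ to $\sigma$, driven by additional Brownian motions. The bracket condition then holds at every point, and uniformly by compactness.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
By Lemmas \ref{lem:major} and \ref{lem:fields}, Theorem \ref{thm:abstract} applies in setting (I) with $\eta=\eta_\pi$. This gives (a) and (c). Since $\{\phi^+_\theta\le t\}=\{\theta\le\phi_t\}$ and $\{\bar\theta\le t\}=\{\bar\theta\le\phi_t\}$, we have
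$$|\theta\wedge T-\bar\theta\wedge T|\le h+\int_0^T\1_{\Delta_{\phi_t}}dt .$$
The left side is at most $T$, so (b) follows from (a). For bounded coefficients, It\^o's isometry gives
$$\E|X_{\theta\wedge T}-\bar X_{\bar\theta\wedge T}|^2\le C\,\E|\theta\wedge T-\bar\theta\wedge T|+2\,\E\sup_{s\le T}|X_s-\bar X_s|^2 ,$$
which yields (d).
\end{proof}

\subsection{Unbounded time horizon}\label{sec:infinite}

Here $\pi=\{0,h,2h,\dots\}$ with $1/h\in\mathbb N$, and $\E^x$ refers to the processes started from $x$. The first part of the next assumption is the counterpart of the integrability condition in \cite[Theorem 3.7]{BGG}. The second part is automatic for bounded $\Oc$.

\begin{assumption}[{\bf L}: bounded expected exit times]
There is $L$ such that $\E^x[\theta+\bar\theta]\le L$ for all $x\in\Oc$ and all grids considered. Moreover, $\sup_t\E[|X_t|^N\1_{\{\theta>t\}}]<\infty$ for all $N$.
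\end{assumption}

\begin{theorem}\label{thm:infinite}
Assume {\bf (C)}, {\bf (UH)} and {\bf (L)}, and let $x_0\in\Oc$.
\begin{enumerate}[{\rm (a)}]
\item There are $C,\beta_0>0$ such that $d_t\le Ce^{-\beta_0t}\eta_\pi$ for all $t\in\pi\cap[1,\infty)$. Furthermore, $|\E\theta-\E\bar\theta|\le C\eta_\pi$.
\item Suppose also that there are $K$, $q>1$, $\alpha\ge0$ and $\beta>\alpha q/(q-1)$ such that, for all integers $k\ge0$,
$$\big\|(X_k-\bar X_k)\1_{\{\theta\wedge\bar\theta>k\}}\big\|_q\le Ke^{\alpha k}\eta_\pi\qquad\mbox{and}\qquad\P[\theta>k]\le Ke^{-\beta k}.$$
Then $\E|\theta-\bar\theta|^p\le C_p\,\eta_\pi$ for all $p\ge1$.
\end{enumerate}
\end{theorem}

For $\eta_\pi=|\pi|^{1/2}$, the hypothesis of (b) follows from the assumptions of \cite[Theorem 3.7]{BGG} by \cite[Lemma A.2]{BGG}. Part (a) needs no comparison between the exit rate and the growth of the error.

\begin{remark}
Consider the Langevin dynamics $X=(x,v)$ in $\R^{2n}$,
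$$dx_t=v_t\,dt,\qquad dv_t=(F(x_t)-v_t)\,dt+dW_t ,$$
with $F\in C_b^\infty$. Let $\Oc={\cal D}\times\R^n$, where $\cal D$ is a bounded Lipschitz domain. Then {\bf (C)}, {\bf (UH)} and {\bf (K)} hold.

Assumption {\bf (L)} holds for $h\le1/2$. Indeed, the position at time $1$, exact or discretized, is the sum of a uniformly bounded term and a Gaussian vector whose covariance is bounded from below. So the probability of exiting by time $1$ is bounded from below, uniformly in the starting point. Also, the moments of $v_t$ are bounded in $t$.

The Euler scheme therefore has order $1$ for the truncated exit time in ${\bf L}_1$, for the killed law in total variation, and for the mean exit time.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
For $t\in\pi$ let $Q_tf(x):=\E^x[f(X_t)\1_{\{\theta>t\}}]$, and define $\bar Q_t$ in the same way for the scheme. Both are semigroups on $\pi$. By {\bf (L)} and Markov's inequality, $Q_n1$ and $\bar Q_n1$ are at most $1/2$ for an integer $n\ge2L$. Hence, for some $\beta_0>0$,
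\begin{equation}\label{eq:tail}
\|Q_t1\|_\infty+\|\bar Q_t1\|_\infty\le Ce^{-2\beta_0t}.
\end{equation}

(a) Let $|f|\le1$ and $n:=\lfloor t\rfloor$. Put $\ell_j:=1$ for $j<n-1$ and $\ell_{n-1}:=t-n+1\in[1,2)$. Then
$$Q_tf-\bar Q_tf=\sum_{j=0}^{n-1}Q_jg_j,\qquad g_j:=(Q_{\ell_j}-\bar Q_{\ell_j})f_j,\qquad f_j:=\bar Q_{t-j-\ell_j}f ,$$
and $\|f_j\|_\infty\le Ce^{-2\beta_0(t-j)}$ by \eqref{eq:tail}. Theorem \ref{thm:abstract}(b) in setting (I) gives $|g_0(x_0)|\le C\eta_\pi\|f_0\|_\infty$.

For $j\ge1$ we use the same theorem in setting (II), with $T=3$ and $Y={\rm sign}\,g_j(X_1)$. As approximation we take the process that equals $X$ on $[0,1]$ and follows the Euler scheme afterwards, which is covered by Lemma \ref{lem:fields}. By the Markov property at time $1$,
$$|Q_1g_j(x)|\le\E^x|g_j(X_1)|\le C(1+|x|)^N\eta_\pi\|f_j\|_\infty .$$
By \eqref{eq:tail}, {\bf (L)} and the Cauchy--Schwarz inequality,
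$$Q_{j-1}[(1+|\cdot|)^N](x_0)\le Ce^{-\beta_0j}.$$
Summing over $j$ gives $d_t\le Ce^{-\beta_0t}\eta_\pi$. Finally,
$$\E\phi^+_\theta-\E\bar\theta=h\sum_{t\in\pi}\big(\P[\theta>t]-\P[\bar\theta>t]\big).$$
The terms with $t\ge1$ are bounded by $d_t$, and the others by Theorem \ref{thm:euler}(a).

\smallskip
(b) Let $\vartheta:=\phi^+_\theta\wedge\bar\theta$. On $\{k<\vartheta\le k+1\}$,
$$|\phi^+_\theta-\bar\theta|\le h\sum_{t\in\pi\cap(k,k+1]}\1_{\Delta_t}+\1_{\Delta_{k+1}}\big(\phi^+_\theta\vee\bar\theta-k-1\big).$$
The first term is at most $1$. By \eqref{eq:tail}, the $p$-th moment of the second one given $\Fc_{k+1}$ is at most $C\1_{\Delta_{k+1}}$. Therefore
$$\E|\theta-\bar\theta|^p\le Ch+C\sum_{k\ge0}\ \max_{t\in\pi\cap(k,k+1]}\P[\{\vartheta>k\}\cap\Delta_t].$$
The term $k=0$ is at most $C\eta_\pi$ by Theorem \ref{thm:euler}(a).

For $k\ge1$, the event in question requires that $\vartheta>k-1$ and that exactly one of the processes survives on $[k,t]$. Condition on $\Fc_{k-1}$ and apply Theorem \ref{thm:abstract}(a) in setting (II), with $\eta=\eta_\pi+|X_{k-1}-\bar X_{k-1}|$. Lemma \ref{lem:fields} allows this when the distance is at most $1$, and otherwise the resulting bound is trivial. The $k$-th term is thus at most
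$$C\,\E\big[(1+|X_{k-1}|)^N\big(\eta_\pi+|X_{k-1}-\bar X_{k-1}|\big)\1_{\{\vartheta>k-1\}}\big]\le C\eta_\pi\,e^{\alpha k-\beta(1-\frac1q-\frac1r)k}.$$
Here we used H\"older's inequality and {\bf (L)}, with any large $r<\infty$. The series converges if $r$ is large enough.
\end{proof}

\subsection{Optimality}

Assumption {\bf (H)} cannot simply be omitted. The deterministic path $X_t=(t-\sqrt2,1)$ touches the closed unit disc at time $\sqrt2$, and no rational grid detects this.

We now examine the order and the cone condition. In both examples $X$ is a Brownian motion, so that $\bar X=X$, and the grid is uniform. Part (a) is elementary. We include it because it shows that the general exponents asked for in \cite[Remark 3.8]{BGG} all equal $1/2$.

\begin{proposition}\label{prop:sharp}
Let $T\in[3,\infty]$ and $p\ge1$.
\begin{enumerate}[{\rm (a)}]
\item For $\Oc=(-1,1)$ and $x_0=0$, one has $\E|\theta\wedge T-\bar\theta\wedge T|^p\ge ch^{1/2}$ for some $c>0$ and all small $h$.
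\item Let $0<\alpha<1$ and $\gamma>\alpha/(1+\alpha)$. There are a planar domain, bounded by the graph of a locally $\alpha$-H\"older function, and a starting point such that $\P[\theta\le2,\ \bar\theta\ge\theta+1]\ge ch^\gamma$ for all small $h$. In particular, the order in Theorem \ref{thm:euler}{\rm (b)} is then at most $\gamma$, which can be chosen below $1/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $s:=\phi^+_\theta-\theta$. Given $\Fc_\theta$, with probability at least $c$ the point $X_{\phi^+_\theta}$ lies in $\Oc$ at distance at least $\sqrt s/2$ from the boundary. From there the path stays in $\Oc$ for one unit of time with probability at least $c\sqrt s$. The density of $\theta$ is bounded from below on $[1/2,1]$. Hence $\P[\theta\le1,\ \bar\theta\ge\theta+1]\ge c\sqrt h$.

\smallskip
(b) For a small $\eps>0$ let
$$\Oc:=\{(x,y):x<\max(|y/\eps|,|y/\eps|^\alpha)\},\qquad x_0:=(-1,0).$$
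The complement of $\Oc$ contains the positive half-axis, and its part in $B(0,4\rho)$ has area at most $C\rho^{1+1/\alpha}$. The set $\Oc$ contains the wedge ${\cal C}:=\{x<|y|/\eps\}$. Write its opening angle as $\omega$, and put $\nu:=180^\circ/\omega$. Then $\nu\downarrow1/2$ as $\eps\downarrow0$, and we fix $\eps$ such that $2\nu\alpha/(1+\alpha)\le\gamma$.

In polar coordinates, with angles measured from one side of $\cal C$, the Dirichlet heat kernel $p_t$ of $\cal C$ is a constant multiple of
$$t^{-1}e^{-(r^2+r'^2)/2t}\sum_{j\ge1}I_{j\nu}(rr'/t)\sin(j\nu\vartheta)\sin(j\nu\vartheta'),$$
see \cite[Lemma 1]{BS}. Let $B_\rho:=B((-\rho,0),\rho/2)$. For small $\rho$ the first term of the series dominates, so that
\begin{equation}\label{eq:wedge}
p_t(w,z)=p_t(z,w)\ge c\rho^\nu\qquad\mbox{for }w\in B_1,\ z\in B_\rho,\ t\in[1,2].
\end{equation}

Start from $z\in B_\rho$ and consider the following event on $[0,\rho^2]$. The path stays in $B(0,4\rho)$, stays in $\cal C$ up to time $\rho^2/2$, crosses the positive half-axis, and ends in $B_\rho$. By scaling, the support theorem and compactness, its probability is at least some $c_1>0$, independent of $\rho$ and $z$.

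If $\rho^2\ge h$, the probability of being in $\Oc^c\cap B(0,4\rho)$ at some grid point in the second half of this time interval is at most
$$C\,\frac{\rho^2}{h}\cdot\frac{\rho^{1+1/\alpha}}{\rho^2}=C\,\frac{\rho^{1+1/\alpha}}h .$$
Choose $\rho=c_2h^{\alpha/(1+\alpha)}$, with $c_2$ so small that this is at most $c_1/2$. Since $\alpha<1$, we do have $\rho^2\ge h$ for small $h$. Thus an \emph{undetected crossing} has probability at least $c_1/2$.

For $s_i:=1+i\rho^2\le2-\rho^2$, let $E_i$ be the event that the path stays in $\cal C$ up to $s_i$, lies in $B_\rho$ at $s_i$, makes an undetected crossing on $[s_i,s_{i+1}]$, and then stays in $\cal C$ for one unit of time. By \eqref{eq:wedge} and the Markov property, $\P[E_i]\ge c\rho^{2+\nu}\rho^\nu$. On $E_i$ we have $\theta\in(s_i,s_{i+1}]$ and $\bar\theta\ge\theta+1$. So these events are disjoint, and their union has probability at least $c\rho^{2\nu}\ge ch^\gamma$.
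\end{proof}

\appendix
\section{Appendix}

\subsection{Smooth majorants of suprema}

Let $U$ be a Hilbert space valued random field on a box of fixed size in $\R^n$. We call it a \emph{regular field} if $U(u)$ and $(U(u)-U(v))/|u-v|^{1/2}$ are regular, uniformly in $u\ne v$. Such a field has a continuous version by Kolmogorov's criterion.

\begin{lemma}\label{lem:major}
If $U$ is a regular field, then $\sup_u|U(u)|$ is tame.
\end{lemma}

\begin{proof}
We may take the box to be $[0,1]^n$. Let ${\cal E}_j$ be the set of pairs of dyadic points of order $j$ whose distance in the maximum norm is $2^{-j}$. It has at most $C2^{jn}$ elements. By chaining and the inequality $x\le2^{-j/4}(1+2^{jn}x^{4n})$,
$$\sup_u|U(u)|\le1+|U(0)|^2+\sum_{j\ge0}2^{-j/4}\Big(1+2^{jn}\sum_{(u,v)\in{\cal E}_j}|U(u)-U(v)|^{4n}\Big).$$
The power $|\cdot|^{4n}$ is a polynomial, so each term of the inner sum has $\D^{k,p}$ norm at most $C_{k,p}2^{-2jn}$. The right side is therefore regular.
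\end{proof}

\subsection{Verification of the regularity assumptions}

Let $\tilde\phi$ be either $\phi$, or the map equal to the identity on $[0,a)$ and to $\phi$ on $[a,\infty)$. For $|\bar x_0-x_0|\le1$ let
$$\bar X_t=\bar x_0+\int_0^t\mu(\bar X_{\tilde\phi_s})\,ds+\int_0^t\sigma(\bar X_{\tilde\phi_s})\,dW_s,\qquad\eta:=\eta_\pi+|\bar x_0-x_0| .$$
Estimates of the following kind are standard, compare \cite{BT}.

\begin{lemma}\label{lem:fields}
The following are regular fields, with bounds polynomial in $|x_0|$:
\begin{enumerate}[{\rm (i)}]
\item $b^{-1/2}(X_{bu}-x_0)$ for $u\in[0,1]$, uniformly in $b\in(0,T]$, and $DX_t$ for $t\in[0,T]$;
\item $\varphi_{0,t}(x)$, $\nabla\varphi_{0,t}(x)$ and $(\nabla\varphi_{0,t}(x))^{-1}$ for $(t,x)\in[0,T]\times(x_0+[-1,1]^d)$;
\item $(X_t-\bar X_t)/\eta$ for $t\in[0,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
All these variables belong to $\D^\infty$, see \cite[Section 2.2]{N}, and we only have to bound their norms. Let $p\ge2$. For adapted $y$ one has $D\int_s^ty\,dW=y\1_{[s,t]}+\int_s^tDy\,dW$. Iterating this and using the Burkholder--Davis--Gundy inequality in Hilbert spaces gives
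\begin{equation}\label{eq:bdg}
\Big\|\int_s^ty_r\,dW_r\Big\|_{k,p}^2+\Big\|\int_s^ty_r\,dr\Big\|_{k,p}^2\le C\int_s^t\|y_r\|_{k,p}^2\,dr .
\end{equation}
Let $f\in\{\mu,\sigma\}$ and $k\ge1$. In the chain rule for $D^k[f(F)]$, the derivative of order $k$ appears only in the term $\nabla f(F)D^kF$, and $\nabla f$ is bounded. By H\"older's inequality,
\begin{align}
\|f(F)\|_{k,p}&\le C\|F\|_{k,p}+C(1+\|F\|_{k-1,kp})^k,\label{eq:comp}\\
\|f(F)-f(\bar F)\|_{k,p}&\le C\|F-\bar F\|_{k,p}+C\|F-\bar F\|_{k-1,2p},\label{eq:diff}
\end{align}
where \eqref{eq:diff} holds for regular $F$ and $\bar F$. For $k=0$ the same bounds hold with the last terms replaced by $C$ and $0$, respectively.

\smallskip
1. By \eqref{eq:bdg}, \eqref{eq:comp}, Gronwall's lemma and induction on $k$, the variables $X_t$ and $\bar X_t$ are regular. Then \eqref{eq:bdg} gives $\|X_t-X_s\|_{k,p}\le C|t-s|^{1/2}$ for all $k$ and $p$, which is (i).

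\smallskip
2. The processes $\nabla\varphi$, $(\nabla\varphi)^{-1}$ and $\nabla^2\varphi$ solve linear equations whose coefficients are $C_b^\infty$ functions of $\varphi$. The last equation also has a source term that is quadratic in $\nabla\varphi$. For $A\in C_b^\infty$, Leibniz's rule gives
$$\|A(\varphi)J\|_{k,p}\le C\|J\|_{k,p}+C\|J\|_{k-1,2p}.$$
The same induction shows that the three processes are regular. The increments in $t$ are bounded by \eqref{eq:bdg}, and those in $x$ by integrating $\nabla\varphi$ and $\nabla^2\varphi$. This proves (ii).

\smallskip
3. The error $e:=X-\bar X$ satisfies
$$e_t=e_0+\rho_t+\int_0^t[\mu(X_{\tilde\phi_s})-\mu(\bar X_{\tilde\phi_s})]\,ds+\int_0^t[\sigma(X_{\tilde\phi_s})-\sigma(\bar X_{\tilde\phi_s})]\,dW_s ,$$
where
$$\rho_t:=\int_0^t[\mu(X_s)-\mu(X_{\tilde\phi_s})]\,ds+\int_0^t[\sigma(X_s)-\sigma(X_{\tilde\phi_s})]\,dW_s .$$
We claim that
\begin{equation}\label{eq:rho}
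\|\rho_t-\rho_s\|_{k,p}\le C\eta_\pi|t-s|^{1/2}.
\end{equation}
With $\sqrt h$ in place of $\eta_\pi$, this follows from \eqref{eq:bdg}, \eqref{eq:diff} and step 1.

Under {\bf (K)} the stochastic integral in $\rho$ vanishes, and we only need to consider times where $\tilde\phi=\phi$. If $s$ and $t$ lie in the same step, the norm is at most $C\sqrt h\,|t-s|\le Ch|t-s|^{1/2}$. If $s,t\in\pi$, integration by parts gives
$$\rho_t-\rho_s=\int_s^t(\phi^+_r-r)\,d[\mu(X_r)],$$
and \eqref{eq:rho} follows from It\^o's formula and \eqref{eq:bdg}. A general interval splits into three intervals of these types.

Now put $E_{k,p}(t):=\sup_{s\le t}\|e_s\|_{k,p}$ and $E_{-1,p}:=0$. By \eqref{eq:bdg}, \eqref{eq:diff} and \eqref{eq:rho},
$$E_{k,p}(t)^2\le C\eta^2+CE_{k-1,2p}(T)^2+C\int_0^tE_{k,p}(s)^2\,ds .$$
Gronwall's lemma and induction on $k$ give $E_{k,p}(T)\le C\eta$. Inserting this into the equation for $e$ yields $\|e_t-e_s\|_{k,p}\le C\eta|t-s|^{1/2}$, which proves (iii).
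\end{proof}

\end{document}
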